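\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\F{\mathbb F}
\newcommand\Ring{\mathcal R}
\newcommand\Alg{\mathcal A}
\newcommand\Blg{\mathcal B}
\newcommand\Glg{\mathcal G}
\newcommand\Cwz{\mathcal C}
\newcommand\Diag{\mathcal D}
\newcommand\Neg{\mathcal N}
\newcommand\Kos{\mathsf K}
\newcommand\CFK{\mathrm{CFK}}
\newcommand\HFK{\mathrm{HFK}}
\newcommand\GC{\mathrm{GC}}
\newcommand\bGC{\overline{\mathrm{GC}}}
\newcommand\I{\mathbf I}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\XX{\mathbf X}
\newcommand\YY{\mathbf Y}
\newcommand\North{\mathbf N}
\newcommand\South{\mathbf S}
\newcommand\East{\mathbf E}
\newcommand\West{\mathbf W}
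\newcommand\DT{\boxtimes}
\newcommand\LT{\otimes^{L}}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\newcommand\tZ{\widetilde Z}

\begin{document}
\title{Algebras with matchings and grid diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath and Szab\'o defined a knot invariant by tensoring together
explicit bimodules. They identified it with knot Floer homology over
$\F[U,V]/UV$ by developing a holomorphic theory for partial knot
projections. We give a short algebraic proof of this identification,
starting from the grid description of knot Floer homology. The bordered
algebra and the bimodule of a crossing both have models made of planar
grid complexes, and the toroidal grid complex is recovered from the
planar one by twisting with the sum of all transpositions.
\end{abstract}

\maketitle

\section{Introduction}

Our goal in this paper is to give a short proof that the bordered knot
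invariant of~\cite{Bordered2} computes the knot Floer homology
of~\cite{Knots,Rasmussen}.

Let $\F=\mathbb Z/2\mathbb Z$, $S=\F[U,V]$ and $\Ring=S/UV$. A
doubly-pointed Heegaard diagram for a knot $K\subset S^3$ determines a
finitely generated free complex $\CFK(K)$ over $S$, in which disks are
counted with coefficient $U^{n_w}V^{n_z}$. It is graded by the Alexander
grading $A$ and by $\Delta=M-A$, and its homotopy type does not depend on
the orientation of $K$. Setting $UV=0$, $V=0$, or $U=V=0$ and taking
homology gives $H_\Ring(K)$, $\HFK^-(K)$, and $\widehat{\HFK}(K)$,
respectively.

In~\cite{Bordered2}, Ozsv\'ath and Szab\'o associate to a diagram $\Diag$
of an oriented knot $\vec K$ a bigraded complex $\Cwz(\Diag)$ over
$\Ring$, freely generated by Kauffman states. Its homology
$\mathcal J(\vec K)$ is a knot invariant. Its specializations at $V=0$ and
at $U=V=0$ compute the invariants $H^-(-\vec K)$ and $\widehat H(-\vec K)$
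of~\cite{BorderedKnots}; see~\cite[Theorem~1.1 and
Proposition~1.3]{Bordered2}. We reprove the main theorem
of~\cite{HolKnot}:

\begin{thm}\label{thm:Main}
For every oriented knot $\vec K$ with diagram $\Diag$, there are
isomorphisms of bigraded modules
\[
H_\Ring(K)\cong\mathcal J(\vec K),\qquad
\HFK^-(K)\cong H^-(\vec K),\qquad
\widehat{\HFK}(K)\cong H\big(\Cwz(\Diag)/(U,V)\big)
\]
over $\Ring$, $\F[U]$, and $\F$, respectively.
\end{thm}

The proof in~\cite{HolKnot}, which is the only earlier one we know of,
builds a bordered holomorphic theory with Reeb orbits and boundary
degenerations, proves two pairing theorems, and then counts curves in
model diagrams. No moduli spaces are studied here, and nothing
from~\cite{HolKnot} is used. From Heegaard Floer theory we take the
theorem of Manolescu, Ozsv\'ath and Sarkar~\cite{MOS} that grid diagrams
compute link Floer homology, and the stabilization formula
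from~\cite{Links} on which it rests.
From~\cite{BorderedKnots,Bordered2} we take the construction of
$\Cwz(\Diag)$, its invariance, and the invertibility of the bimodule of a
crossing. We do not recover the holomorphic tangle invariants
of~\cite{HolKnot}, which are of independent interest.

The argument runs as follows. A grid diagram presents $K$ as the plat
closure of a permutation braid. Planar grid complexes can be multiplied,
and those whose markings lie along a monotone path form a differential
graded algebra. A pigeonhole argument shows that its homology is the
bordered algebra. A short exact sequence then shows that the planar
complex of our diagram computes the bordered invariant of the braid, with
the matchings ignored. The terms coming from the matchings form a system
of higher homotopies, and so do the rectangles that wrap around the
torus. Obstruction theory identifies the two systems, so the higher
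operations on the crossing bimodule never have to be written down.
Finally, the local minima contribute a Koszul complex, which sets all the
$X$-variables equal.

Several ingredients come from earlier work. Planar grid complexes were
studied by Lipshitz, Ozsv\'ath and Thurston~\cite{Slicing}. Douglas and
Manolescu~\cite{Cornered} related them to the nilCoxeter algebra with
differential (see also~\cite{KhovanovGL}). Our differential graded
algebra is a close relative of those of Petkova and V\'ertesi~\cite{PV}
and of Aganagic, LePage and Rap\v c\'ak~\cite{ALR}, and its bimodules are
analogous to Webster's braiding bimodules~\cite{Webster}. A different
strands model for the bordered algebra is given in~\cite{MMW}. The
description of a plat in Proposition~\ref{prop:Plat} should be compared
with that of Alishahi and Dowlin~\cite{AD}. Systems of higher homotopies
are due to Shamash and Eisenbud~\cite{Shamash,Eisenbud}, and we eliminate
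variables from Koszul factorizations as in~\cite{KR}.

\subsection{Organization}
Section~\ref{sec:Grids} concerns grid diagrams. In
Section~\ref{sec:Algebra} we recall the bordered invariant and describe
it for plats. Section~\ref{sec:Planar} introduces the algebra of planar
grid complexes. The crossing bimodules are computed in
Section~\ref{sec:Crossings}, and the matchings are restored in
Section~\ref{sec:TypeD}. Theorem~\ref{thm:Main} is proved in
Section~\ref{sec:Compare}.

\section{Grid diagrams}\label{sec:Grids}

\subsection{Counting rectangles}
Draw $k\geq2$ vertical circles on the torus, numbered from left to right,
and $k$ horizontal circles, numbered from \emph{top to bottom}. For
$1\leq j<k$, the $j^{th}$ column is the annulus between the vertical
circles $j$ and $j+1$. These columns are called \emph{inner} and the
remaining one \emph{outer}; likewise for rows. The outer row and the
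outer column meet in the \emph{corner square}. We identify a permutation
$\pi\in\mathfrak S_k$ with the grid state whose point on the $j^{th}$
vertical circle lies on the $\pi(j)^{th}$ horizontal circle. A rectangle
out of $\pi$ has points of $\pi$ at its southwest and northeast corners,
and it is \emph{empty} if it has none in its interior.

Label the squares by elements of a commutative $\F$-algebra, and label a
region by the product of the labels of its squares. Let $\partial$ count
empty rectangles, with their labels as coefficients. Then
\begin{equation}\label{eq:Square}
\partial^2=\text{the sum of the labels of all $k$ rows and all $k$ columns.}
\end{equation}
This is the usual computation~\cite[Section~4.6]{GridBook}: pairs of
rectangles ending at a different state cancel in twos with the same
support, and those returning to the initial state give each row and each
column once.

\subsection{The complex of a knot}
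Fix a grid diagram for $K$ with grid number $n$. From now on $k=n+1$, and
the diagram occupies the inner squares. Write $\bp(a)$ and $\bq(a)$ for
the column and the row of a marking $a$ (an $O$ or an $X$). Let $P$ be the
polynomial ring with a variable $U_a$ for each of the $2n$ markings. We
regard $S$ as a subring of $P$, taking $U$ and $V$ to be the variables of
the $O$ and the $X$ in row $n$. For any function $p$ on the markings, let
\[
\omega_p=\sum_{j=1}^{n}\ \prod_{p(a)=j}U_a .
\]

Label the square of $a$ by $U_a$, the corner square by a new variable
$T$, and the other squares by $1$. This gives a free $P[T]$-module
$\GC_T$ with $\partial^2=\omega_\bp+\omega_\bq$. Let $\xi$ be the part of
$\partial$ counting rectangles that contain the outer square of row $n$.
Changing the label of that square to $1+\lambda$ changes $\partial$ to
$\partial+\lambda\xi$, so Equation~\eqref{eq:Square} gives
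\begin{equation}\label{eq:XiT}
\partial\xi+\xi\partial=UV+T,\qquad \xi^2=0 .
\end{equation}
Setting the variables of all the $X$'s equal to $V$ turns $\GC_T$ into a
chain complex $\bGC_T$. We drop the subscript to denote the
specializations at $T=0$.

Let $h(\pi)$ be the length of $\pi$. Let $2w_a(\pi)$ be the number of
points of $\pi$ lying southwest or northeast of $a$, and let $w_O$ and
$w_X$ be the sums of the $w_a$ over the $O$'s and over the $X$'s. Let
$\nu_O$ be the number of pairs of $O$'s, one southwest of the other.
Define $\nu_X$ similarly, and let $\nu=\nu_O+\nu_X$.

\begin{prop}\label{prop:MOS}
There is a bigraded homotopy equivalence $\CFK(K)\simeq\bGC_T$ of
complexes over $S$, where $T$ has the bigrading of $UV$, and the states
are graded by
\begin{equation}\label{eq:GridGradings}
\Delta=h-w_O-w_X+\tfrac12(\nu+n-1),\qquad A=w_X-w_O+\text{constant}.
\end{equation}
\end{prop}

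\begin{proof}
Place a further $O$ and a further $X$ in the corner square. This gives an
admissible multi-pointed Heegaard diagram for the split union $L$ of $K$
and an unknot. Its Floer differential counts empty
rectangles~\cite[Section~3]{MOS}, a fact which does not depend on where
the markings are. By~\cite[Section~2]{MOS}, its complex is multi-filtered
homotopy equivalent over $\F[U,T]$ to that of any admissible four-pointed
diagram for $L$. Recording the filtration of $K$ by powers of $V$, and
forgetting the other filtration, we obtain $\bGC_T$.

Take the four-pointed diagram obtained from a doubly-pointed one for $K$
by an index zero/three stabilization, with both new basepoints in the
intersection of the two new disks. By~\cite[Proposition~6.5]{Links}, its
complex is the mapping cone of $T+UV$ on $\CFK(K)[T]$. Over $S$, this is
homotopy equivalent to $\CFK(K)$.

The grading formulas of~\cite[Sections~4.3 and~8.2]{GridBook} give
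$M=M_{\mathbb O}=h-2w_O+\nu_O$, $M_{\mathbb X}=h-2w_X+\nu_X$, and
$A=\frac12(M_{\mathbb O}-M_{\mathbb X}-n+1)$. (The corner marking, drawn
at the upper right, contributes $n-k=-1$ to each Maslov function,
cancelling the usual constant $1$.) Equation~\eqref{eq:GridGradings}
follows.
\end{proof}

\subsection{The plat of a grid diagram}\label{subsec:Plat}
Move the markings slightly into general position, and draw through each
one a strand perpendicular to the plane of the grid. Join the upper ends
of the two strands in each column, and the lower ends of the two strands
in each row. Since columns cross over rows, the result is $K$. View the
strands from the south at the top and from the west at the bottom,
turning steadily through the southwest in between.

We see a diagram $\Diag$ for $K$ consisting of $n$ maxima side by side, a
braid, and $n$ minima side by side. At every crossing the overstrand runs
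from upper left to lower right, and no two strands cross twice. Reading
the braid from bottom to top gives orderings $\sigma_0,\dots,\sigma_\ell$
of the markings, each obtained from the previous one by exchanging two
neighbors. The function $\bq$ is non-decreasing for $\sigma_0$, and $\bp$
is non-decreasing for $\sigma_\ell$. Two strands are oriented in the same
direction precisely when their markings have the same type, and there are
$\nu$ crossings between such strands. We arrange for the heights of the
minima to decrease from left to right, so that the global minimum
corresponds to row $n$.

\section{Algebra}\label{sec:Algebra}

We state what we need from~\cite{BorderedKnots,Bordered2}, in the language
of~\cite{Bimodules}.

\subsection{The bordered algebras}\label{subsec:Algebras}
An \emph{idempotent state} is a subset $\x=\{x_1<\dots<x_n\}$ of
$\{0,\dots,2n\}$. Let $v^\x_i=\#\{x\in\x\mid x\geq i\}$. The algebra
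$\Blg_0$ has idempotents $\I_\x$, and $\I_\x\Blg_0\I_\y$ is freely
generated over $\F[U_1,\dots,U_{2n}]$ by an element with weights
$w_i=\frac12|v^\x_i-v^\y_i|$. The variable $U_i$ has weight the $i^{th}$
basis vector, and the product is the non-zero one that respects weights.
The algebra is generated by the idempotents, the $U_i$, and elements
$L_i$ and $R_i$ that replace $i$ by $i-1$, and $i-1$ by $i$, in a state.
Where they are defined, $L_iR_i$ and $R_iL_i$ equal $U_i$.

The algebra $\Blg=\Blg(2n,n)$ is the following quotient of
$\Blg_0$~\cite[Proposition~3.7]{BorderedKnots}. If $|x_t-y_t|\geq2$ for
some $t$, the states are \emph{too far}, and $\I_\x\Blg\I_\y=0$.
Otherwise, one divides by the monomials $U_{i+1}\cdots U_j$ of the
\emph{generating intervals}. These are given by the pairs $i<j$ such that
$i,j\notin\x\cap\y$, all integers strictly between $i$ and $j$ lie in
$\x\cap\y$, and $v^\x_t=v^\y_t$ for $i<t\leq j$.

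The part of a knot diagram above a horizontal slice matches the strands
in pairs. The algebra $\Alg$ is obtained from $\Blg$ by adjoining, for
each matched pair, a central element $C_{i,j}$ of square zero with
$dC_{i,j}=U_iU_j$, having the same weight as $U_iU_j$. Write
$C=\sum C_{i,j}$ and $\omega=dC$. Let $h$ count the factors $C_{i,j}$;
then $\Delta=h-\sum_i w_i$.

A type $D$ structure $Q$ over $\Alg$ is \emph{standard} if
$\delta^1=C\otimes\Id+\delta$, where $\delta$ has coefficients in $\Blg$.
In that case $\delta$ induces a $\Blg$-linear operator $\partial$ on
$\Blg\otimes Q$ with $\partial^2=\omega$.

\subsection{The bordered invariant}
The complex $\Cwz(\Diag)$ is built from the top down. At each slice one
has a finite-dimensional standard type $D$ structure, graded by $\Delta$
and by $w_i-w_j$ for each matched pair. Let $e$ denote the idempotent of
the state $\{1,3,5,\dots\}$. We use the following properties of the
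pieces~\cite[Sections~3, 5, 7 and~8]{Bordered2}.

\begin{enumerate}[label=(B-\arabic*),ref=(B-\arabic*),leftmargin=*]
\item\label{B:Max}
The type $D$ structure of $n$ maxima side by side has a single generator,
in the idempotent $e$, and $\delta=0$.

\item\label{B:Cross}
Consider a crossing of the kind occurring in $\Diag$, between strands $a$
and $b$ which leave it, at the bottom, in positions $i$ and $i+1$. Its
$DA$ bimodule $\Neg^i$ is graded by $\Delta$ and by the weights on all the
strands, and hence by $h$. After an overall shift of $h$ and the weights,
its generators with incoming state $\y$ are as follows.
\[
\begin{array}{c|c|c|c|c}
&\text{present if}&\text{outgoing state}&(w_a,w_b)&h\\\hline
\North& i\in\y&\y&(0,0)&0\\
\South& i\notin\y&\y&(\frac12,\frac12)&1\\
\West& i\notin\y,\ i-1\in\y&\y\cup\{i\}\setminus\{i-1\}&(0,\frac12)&0\\
\East& i\notin\y,\ i+1\in\y&\y\cup\{i\}\setminus\{i+1\}&(\frac12,0)&0
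\end{array}
\]
The only non-zero $\delta^1_1$ is
$\delta^1_1(\South)=R_i\otimes\West+L_{i+1}\otimes\East$. The absolute
grading $\Delta(\North)$ is $\frac12$ if the two strands are oriented in
the same direction, and $0$ otherwise. Restricting the inputs to $\Blg$
gives the bimodule over $\Blg$ from~\cite[Section~5]{BorderedKnots},
which is invertible~\cite[Section~6]{BorderedKnots}.

\item\label{B:Min}
Consider a local minimum joining strands $1$ and $2$, which are matched
with $\alpha$ and $\beta$ respectively. We use the alternative
construction of its bimodule $\mho^1$ from~\cite[Section~7]{Bordered2}.
Let $\I$ be the sum of the $\I_\x$ with $x_1=1$, and identify the
outgoing algebra $\Blg'$ with the part of $\I\Blg\I$ where $w_1=w_2=0$.
There is a $DA$ bimodule $\Theta$ with
\[
\Blg'\otimes\Theta=\langle\XX,\YY\rangle\otimes_\F(\I\Blg/\I L_1L_2\Blg),
\]
generated by $\XX\gamma$ and $\YY\gamma$, for $\gamma$ of the form
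$U_1^t$, $U_2^t$, $L_1U_1^t$ or $R_2U_2^t$. Its $\delta^1_1$ is given by
$\XX\mapsto\YY U_2$ and $\YY\mapsto\XX U_1$, and an element of $\Blg$
acts by right multiplication. The only other sequences from
$\Blg\cup\{C\}$ that act are $(C)$ and $(C,C)$. Together they contribute
$C'\otimes\Id$, where $C'$ is the element $C$ of the outgoing algebra,
and the terms $\XX\mapsto U_\alpha\YY$ and $\YY\mapsto U_\beta\XX$.

The bimodule $\mho^1$ is obtained from $\Theta$ by the homological
perturbation lemma, using the homotopy $H$ with
$H(\XX U_1\gamma)=\YY\gamma$ and $H(\YY U_2\gamma)=\XX\gamma$, which
vanishes on the other generators. The surviving generators $\XX L_1$ and
$\YY R_2$ have $\Delta=0$.

\item\label{B:Terminal}
The type $D$ structure $Q$ just above the global minimum is supported in
the idempotent $e$. One has $\Cwz(\Diag)=e\Blg(2,1)\otimes Q$, where
$e\Blg(2,1)e$ is identified with $\Ring$ by calling the variables of the
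two strands $U$ and $V$, according to their orientations.
\end{enumerate}

Exchanging the $O$'s and $X$'s if necessary, we assume that the variables
$U$ and $V$ in~\ref{B:Terminal} are the ones from
Section~\ref{sec:Grids}. Then the Alexander grading of the bordered
complex is induced by $w_X-w_O$, up to a constant.

\subsection{The complex of a plat}
Let $Q$ be the type $D$ structure of the part of $\Diag$ above the minima,
and let $Z=\Blg\otimes Q$. On $Z$ we have $\partial^2=\omega_\bp$ and
\begin{equation}\label{eq:DeltaZ}
\Delta=h-w_O-w_X+\nu/2 .
\end{equation}
Given $x,o\in P$, let $\{x,o\}$ denote the free $P$-module on two
generators of $\Delta$-grading $\frac12$, equipped with the operator that
sends the first to $x$ times the second, and the second to $o$ times the
first.

\begin{prop}\label{prop:Plat}
There is a homotopy equivalence $eZ\otimes_P\Kos\simeq\Cwz(\Diag)$ over
$\Ring$, where $\Kos=\bigotimes_{i=1}^{n-1}\{x_i,o_i\}$ has the following
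properties. The element $x_i$ is the sum of the variable of the $X$ in
row $i$ and that of an $X$ in a later row, $o_i$ is a sum of two
$O$-variables, and $\sum x_io_i=\omega_\bp+\omega_\bq$.
\end{prop}

\begin{proof}
Consider the first minimum. The structure map of $\Theta\DT Q$ has the
form $\delta^1_1+C'\otimes\Id+D$, where $D$ has coefficients in $\Blg'$.

We claim that $HD$ is locally nilpotent. The terms of
$(HD)^r(\theta\otimes q)$ all have the same $\Delta$-grading, and
$\Delta$ is bounded above on $\Theta\otimes Q$, so their coefficients have
weight bounded independently of $r$. Thus the algebra elements supplied
by $Q$ have bounded total weight on the strands $\alpha$ and $\beta$. The
same then holds on the strands $1$ and $2$, since $Q$ is
finite-dimensional and graded by $w_1-w_\alpha$ and $w_2-w_\beta$. Each
application of $H$ uses up a factor of $U_1$ or $U_2$, so $r$ is bounded.

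The perturbation lemma therefore gives a homotopy equivalence between
$\Theta\DT Q$ and $\mho^1\DT Q$. Since $H^2=0$, and the composites of $H$
with the inclusion of and the projection to the surviving generators
vanish, the term $C'\otimes\Id$ does not contribute to the maps or to the
homotopy. These are therefore defined over $\Blg'$.

Since $eL_1L_2=0$, we conclude from~\ref{B:Min} that
\[
e\Blg'\otimes(\mho^1\DT Q)\ \simeq\
(e\Blg\otimes Q)\otimes_P\{U_2+U_\alpha,\ U_1+U_\beta\},
\]
linearly over the variables of the remaining strands. Matched strands
have opposite types, as do strands $1$ and $2$, so one of the two linear
forms is a sum of $X$-variables and the other a sum of $O$-variables.
Their product is $\omega+\omega'+U_1U_2$, where $\omega'=dC'$.

Repeat this for each local minimum, and apply~\ref{B:Terminal}. The sum
of the products telescopes to
$\omega_\bp+UV+\sum_{i<n}U_{2i-1}U_{2i}=\omega_\bp+\omega_\bq$.
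\end{proof}

\section{Planar grid complexes}\label{sec:Planar}

\subsection{Multiplying planar complexes}
The nilCoxeter algebra has a basis $\{t_\pi\}_{\pi\in\mathfrak S_k}$. The
product $t_\pi t_{\pi'}$ is $t_{\pi\pi'}$ if the lengths add, and zero
otherwise. There is a differential, determined by the Leibniz rule and
$dt_{s_j}=1$, where $s_j=(j\ j{+}1)$. In terms of grid states, $d$ counts
the empty rectangles made of inner squares~\cite[Section~2]{Cornered}.

A \emph{placement} is a function from the markings to $\{0,\dots,k\}$.
Given placements $q$ and $p$, we put each marking $a$ in row $q(a)$ and
column $p(a)$, where $0$ and $k$ denote the two sides of the outer row or
column. Let $c_a(\pi)$ be the cardinality of the symmetric difference of
$\pi\{1,\dots,p(a)\}$ and $\{1,\dots,q(a)\}$. This is the number of points
of $\pi$ southwest or northeast of $a$. Adjoin square roots $u_a$ of the
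$U_a$ to the nilCoxeter algebra, and set
\[
[\pi]=\prod_a u_a^{c_a(\pi)}\cdot t_\pi,\qquad
G(q,p)=\bigoplus_{\pi\in\mathfrak S_k}P\cdot[\pi].
\]
This is graded by the length $h$ and by weights, with
$w_a(u_a)=\frac12$. The triangle inequality for symmetric differences,
whose two sides have the same parity, shows that multiplication gives maps
\[
G(r,q)\otimes_P G(q,p)\to G(r,p).
\]
We write $e_p$ for the unit $[\id]$ of $G(p,p)$.

Suppose that $\pi'$ is obtained from $\pi$ by moving two points from the
southwest and northeast corners of an inner rectangle to its other two
corners. Then
\begin{equation}\label{eq:Drop}
c_a(\pi)-c_a(\pi')=\begin{cases}2&\text{if $a$ lies in the rectangle,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Thus $d$ preserves $G(q,p)$. It counts empty inner rectangles, each square
being labelled by the product of the variables of its markings.

\subsection{Closing up the torus}
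Let $b_p=\sum_{i<j}[(i\ j)]\in G(p,p)$.

\begin{lemma}\label{lem:Wrap}
On $G(q,p)$, right multiplication by $b_p$ counts the empty rectangles
that cross the outer row but not the outer column. Left multiplication by
$b_q$ counts those that cross the outer column but not the outer row. In
each case, the term $[(i\ j)]$ counts the rectangles lying between the
circles $i$ and $j$.
\end{lemma}

\begin{proof}
We have $[(i\ j)]=\prod_{i\leq p(a)<j}U_a\cdot t_{(i\ j)}$, and the
coefficient is the label of the annulus between the vertical circles $i$
and $j$. The product $t_\pi t_{(i\ j)}$ is non-zero precisely when
$\pi(i)$ is the smallest and $\pi(j)$ the largest of
$\pi(i),\dots,\pi(j)$. This says that the $i^{th}$ and $j^{th}$ points of
$\pi$ are the northwest and southeast corners of an inner rectangle whose
complement in the annulus is an empty rectangle out of $\pi$. By
Equation~\eqref{eq:Drop}, $[\pi][(i\ j)]$ is then $[\pi\cdot(i\ j)]$ times
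the label of that complement. The statement about $b_q$ follows by
reflecting in the diagonal.
\end{proof}

A rectangle crossing both the outer row and the outer column contains the
corner square. Therefore
\begin{equation}\label{eq:Torus}
\GC=G(\bq,\bp),\qquad \partial x=dx+b_\bq x+xb_\bp,
\end{equation}
and $\xi$ acts on $\GC$ as left multiplication by
$\xi_\bq=\sum_{i<k}[(i\ k)]\in G(\bq,\bq)$. Moreover,
\begin{equation}\label{eq:MC}
db_p+b_p^2=\omega_p,\qquad
d\xi_\bq+b_\bq\xi_\bq+\xi_\bq b_\bq=UV,\qquad \xi_\bq^2=0 .
\end{equation}
To see the first identity, apply Equation~\eqref{eq:Square} to the unit of
$G(p,p)$, with the squares of the outer row labelled $0$. For the other
two, take $p=\bq$ and also label the outer square of row $n$ by
$1+\lambda$.

\subsection{The bordered algebra as a homology algebra}
Fix an ordering $\sigma$ of the markings. A placement is
\emph{$\sigma$-monotone} if it is non-decreasing for $\sigma$. Let
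$\Glg_\sigma$ be the differential graded algebra $\bigoplus G(q,p)$, the
sum being over all $\sigma$-monotone $q$ and $p$. A placement $p$ is
\emph{degenerate} if it omits some value $j\in\{1,\dots,k-1\}$. In that
case $d[s_j]=e_p$.

\begin{prop}\label{prop:Homology}
The homology of $\Glg_\sigma$ is supported in $h=0$, where it is
isomorphic to $\Blg$. Thus there is a surjective quasi-isomorphism
$\rho\colon\Glg_\sigma\to\Blg$, which is $P$-linear and preserves weights.
\end{prop}

\begin{proof}
Fix monotone $q$ and $p$, and a weight $w$. The summand of $G(q,p)$ of
weight $w$, if non-zero, is isomorphic to the subcomplex of the nilCoxeter
algebra spanned by
\[
J=\{\pi\mid c_a(\pi)\leq 2w_a\text{ for all }a\}.
\]
We show that either $J=\{\id\}$ or this subcomplex is acyclic.

By monotonicity, there is a lattice path $\{(q_l,p_l)\}_{l=0}^{2k}$ from
$(0,0)$ to $(k,k)$ passing through all the points $(q(a),p(a))$. Let
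$c_\pi(l)$ be the cardinality of the symmetric difference of
$\pi\{1,\dots,p_l\}$ and $\{1,\dots,q_l\}$. This function is non-negative,
vanishes at both ends, and changes by $\pm1$ at each step. The same is
true of $\gamma=\max_{\pi\in J}c_\pi$, and
$J=\{\pi\mid c_\pi\leq\gamma\}$. Since $\gamma$ climbs from each local
minimum at least as fast as $c_\pi$ can, it suffices to impose
$c_\pi\leq\gamma$ at the interior local minima of $\gamma$. There are at
most $k-1$ of these.

If there are exactly $k-1$, then $\gamma=(0,1,0,1,\dots,0)$. Every
$\pi\in J$ then preserves each set $\{1,\dots,j\}$, so $J=\{\id\}$. If
there are fewer, then some $j\in\{1,\dots,k-1\}$ differs from $p_l$ for
all the minima $l$. Hence $Js_j=J$, and right multiplication by $t_{s_j}$
contracts the subcomplex.

It remains to compute $H_0$. By Equation~\eqref{eq:Drop},
\begin{equation}\label{eq:Hzero}
H_0(G(q,p))=P/(f_1,\dots,f_{k-1}),\qquad f_j=\prod_{p(a)=q(a)=j}U_a .
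\end{equation}
Number the markings $1,\dots,2n$ using $\sigma$. For non-degenerate $p$,
the integers $m_j=\#\{a\mid p(a)<j\}$, $j=1,\dots,k$, are distinct. They
are the gaps of an idempotent state $\y$, and each state arises exactly
once. Since $p(i)=i-n+v^\y_i$, the part of $\Glg_\sigma$ with $h=0$ and
non-degenerate placements is $\Blg_0$.

Let $\x$ be the state of $q$, with gaps $m'_j$. Then $f_j$ is the monomial
of the interval
\[
\max(m_j,m'_j)<a\leq\min(m_{j+1},m'_{j+1}).
\]
This interval is empty precisely when, for some $t$, the $t^{th}$ element
of one state follows its $(j+1)^{st}$ gap while the $t^{th}$ element of
the other precedes its $j^{th}$ gap. So some $f_j$ equals $1$ if and only
if the states are too far. Otherwise these intervals are exactly the
generating intervals, and Equation~\eqref{eq:Hzero} agrees with the
description of $\Blg$ in Section~\ref{subsec:Algebras}.
\end{proof}

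Note that $\bq$, for the ordering $\sigma_0$, and $\bp$, for the ordering
$\sigma_\ell$, both correspond to the idempotent $e$.

\section{Computing the bimodules of crossings}\label{sec:Crossings}

We use $\rho$ to identify the derived category of left
$\Glg_\sigma$-modules with that of $\Blg$-modules, all graded by $h$ and
by weights. For any placement $p$ and orderings $\sigma$ and $\tau$, let
\[
Y_\sigma(p)=\bigoplus_{q\ \sigma\text{-monotone}}G(q,p),\qquad
\Glg_{\sigma\tau}=\bigoplus_{p\ \tau\text{-monotone}}Y_\sigma(p).
\]
The first is a left $\Glg_\sigma$-module, and the second is a
$\Glg_\sigma$-$\Glg_\tau$-bimodule.

In this section the matchings are ignored, and $\Neg^i$ is regarded as a
bimodule over $\Blg$. Let $Z_0$ be the complex of $\Blg$-modules obtained
by applying the bimodules of the crossings of $\Diag$ to $\Blg e$.

\begin{prop}\label{prop:Braid}
The modules $Z_0$ and $Y_{\sigma_0}(\bp)$ are isomorphic in the derived
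category. Moreover, $\mathrm{Ext}^j(Z_0,Z_0)=0$ for $j\neq0$.
\end{prop}

We prove this after three lemmas.

\begin{lemma}\label{lem:Exact}
Suppose that $a$ precedes $b$ in $\sigma$, and let $p$ be a placement with
$(p(a),p(b))=(j,j-1)$. Let $p_\South$, $p_\West$ and $p_\East$ be the
placements obtained by changing these two values to $(j-1,j)$, $(j,j)$
and $(j-1,j-1)$. Right multiplication by the elements $[\id]$ gives an
exact sequence
\[
0\to Y_\sigma(p_\South)\xrightarrow{(u_a,\,u_b)}
Y_\sigma(p_\West)\oplus Y_\sigma(p_\East)
\xrightarrow{(u_b,\,u_a)}Y_\sigma(p)\to0 .
\]
\end{lemma}

\begin{proof}
Forgetting differentials, the sequence splits as a sum over monotone $q$
and permutations $\pi$. Each summand is the total complex of a
commutative square of free $P$-modules of rank one. Moving $a$ from
column $j-1$ to column $j$ raises $c_a(\pi)$ by one if $\pi(j)>q(a)$, and
then the two maps $u_a$ are isomorphisms. Similarly, the two maps $u_b$
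are isomorphisms if $\pi(j)\leq q(b)$. Since $q(a)\leq q(b)$, at least
one of these conditions holds.
\end{proof}

In the next two lemmas, $a$ and $b$ occupy positions $i$ and $i+1$ of an
ordering $\tau$, and $\tau'$ is obtained by exchanging them. A
$\tau'$-monotone placement $p$ is of one of three kinds:
\begin{enumerate}[label=(\roman*)]
\item $p$ is degenerate, and so every $Y_\sigma(p)$ is contractible;
\item $p$ is non-degenerate and $p(a)=p(b)$, and so $p$ is
$\tau$-monotone;
\item $p$ is non-degenerate and $p(a)=p(b)+1$, and so $p_\South$,
$p_\West$ and $p_\East$ are $\tau$-monotone.
\end{enumerate}

\begin{lemma}\label{lem:Compose}
If $a$ precedes $b$ in $\sigma$, then multiplication gives a
quasi-isomorphism
$\Glg_{\sigma\tau}\LT_{\Glg_\tau}\Glg_{\tau\tau'}\to\Glg_{\sigma\tau'}$.
\end{lemma}

\begin{proof}
We must show that $\Glg_{\sigma\tau}\LT Y_\tau(p)\to Y_\sigma(p)$ is a
quasi-isomorphism for each $\tau'$-monotone $p$. In case (i) both sides
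are acyclic. The claim is clear for $\tau$-monotone $p$, where
$Y_\tau(p)=\Glg_\tau e_p$, and this covers case (ii). Case (iii) follows
from the $\tau$-monotone case by applying Lemma~\ref{lem:Exact} to both
$\tau$ and $\sigma$.
\end{proof}

\begin{lemma}\label{lem:Crossing}
The bimodules $\Glg_{\tau\tau'}$ and $\Neg^i$ are isomorphic in the
derived category of bimodules.
\end{lemma}

\begin{proof}
We first compare them as left modules. Let $p$ be non-degenerate and
$\tau'$-monotone, with state $\y$, and let $F_p$ be the complex
$\Blg\otimes\Neg^i\I_\y$, with differential $\delta^1_1$. We claim that
$Y_\tau(p)\cong F_p$. In case (ii) we have $i\in\y$, and both are
$\Blg\I_\y$. In case (iii), apply $\rho$ to the resolution from
Lemma~\ref{lem:Exact}. The placement $p_\South$ is non-degenerate. The
placement $p_\West$ is degenerate precisely when $b$ is alone in an inner
column of $p$, that is, when $i-1\notin\y$. Likewise, $p_\East$ is
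degenerate precisely when $a$ is alone in an inner column, that is, when
$i+1\notin\y$. The maps $u_a$ and $u_b$ become $R_i$ and $L_{i+1}$. We
obtain exactly the complex in~\ref{B:Cross}, with its gradings.

Replace $\Neg^i$ by a quasi-isomorphic differential graded bimodule $N$,
which is invertible by~\ref{B:Cross}, and let
$E=N^{-1}\LT\Glg_{\tau\tau'}$. By the above, $Ee_p\cong\Blg\I_\y$ as left
modules, while $Ee_p$ is acyclic for degenerate $p$. So the homology of
$E$ is supported in $h=0$. Since the algebras are supported in $h\geq0$,
truncation shows that $E$ is quasi-isomorphic to the $\Blg$-bimodule
$H_0(E)$. This bimodule is $\Blg$, with the right action twisted by an
algebra endomorphism $\varphi$ that fixes the idempotents and preserves
weights. We must show that $\varphi=\Id$.

Each weight space of $\I_\x\Blg\I_\y$ has dimension at most one, so
$\varphi$ sends each of the generators $\I_\y L_c$, $\I_\y R_c$ and
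$\I_\y U_c$ to itself or to zero. If $\I_\y L_c$ or $\I_\y R_c$ is
non-zero, then it is a factor of the non-zero element $\I_\y U_c$. Hence
it suffices to show that $\I_\y U_c\neq0$ implies
$\varphi(\I_\y U_c)\neq0$. By Equation~\eqref{eq:Hzero}, the hypothesis
says that $c$ is not alone in an inner column of $p$.

If $\varphi(\I_\y U_c)=0$, then multiplication by $U_c$ vanishes on
$Y_\tau(p)\cong N\LT Ee_p$ in the derived category. It is therefore
null-homotopic on $F_p$, a bounded complex of projectives. In case (ii)
this is absurd. In case (iii), consider the generator $\East$ if $c=a$,
the generator $\West$ if $c=b$, and the generator $\South$ otherwise.
This generator is present, and $U_c$ is non-zero in its idempotent. But
every component of the differential entering or leaving it has positive
weight on a strand other than $c$, so no null-homotopy of $U_c$ exists.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Braid}]
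By Lemma~\ref{lem:Crossing},
\[
Z_0\cong\Glg_{\sigma_0\sigma_1}\LT\cdots\LT
\Glg_{\sigma_{\ell-1}\sigma_\ell}\LT\Glg_{\sigma_\ell}e_\bp .
\]
No two strands cross twice, so Lemma~\ref{lem:Compose} applies repeatedly
with $\sigma=\sigma_0$. It identifies the right side with
$\Glg_{\sigma_0\sigma_\ell}e_\bp=Y_{\sigma_0}(\bp)$. The second claim
holds because $Z_0$ is the image of the projective module $\Blg e$ under
an equivalence of derived categories.
\end{proof}

\section{Computing the type $D$ structure}\label{sec:TypeD}

We now restore the matchings. Write $\Glg=\Glg_{\sigma_0}$ and
$Y=Y_{\sigma_0}(\bp)$. In this section, degrees are triples
$(h,w_O,w_X)$.

\begin{defn}
A \emph{curved module} is a differential graded left $\Glg$-module, with
differential $\partial_0$ and with $h$ bounded, equipped with
$\Glg$-linear maps $\partial_r$ of degree $(2r-1,r,r)$ for $r\geq1$, such
that $\partial=\sum_{r\geq0}\partial_r$ satisfies $\partial^2=\omega_\bp$.
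A \emph{quasi-isomorphism} of curved modules is a $\Glg$-linear map
$f=\sum_{r\geq0}f_r$ commuting with $\partial$, where $f_r$ has degree
$(2r,r,r)$ and $f_0$ is a quasi-isomorphism with respect to $\partial_0$.
\end{defn}

These sums are finite, since $h$ is bounded. There are two examples at
hand.

The first is $Y$, with $\partial y=dy+yb_\bp$. Indeed,
$[(i\ i{+}r)]\in G(\bp,\bp)$ has degree $(2r-1,r,r)$, and
$\partial^2=\omega_\bp$ by Equation~\eqref{eq:MC}.

The second is $Z$, on which $\Glg$ acts through $\rho$. To check the
degrees, use induction on the number of crossings, starting
from~\ref{B:Max}. The element $C$ has degree $(1,1,1)$. An operation on
$\Neg^i$ with $m$ inputs has degree $(m-1,0,0)$, so it turns terms of
degrees $(2r_j-1,r_j,r_j)$ into one of degree $(2r-1,r,r)$ with
$r=\sum r_j$. The terms with $r=0$ are those in which $C$ was never used,
so $(Z,\partial_0)=Z_0$.

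\begin{prop}\label{prop:Curved}
There is a curved module $\tZ$, free over $P$, with quasi-isomorphisms
$Z\leftarrow\tZ\to Y$.
\end{prop}

\begin{proof}
Let $\tZ=\Glg\otimes Q$. We seek a matrix $\widetilde\delta$ over $\Glg$
lifting $\delta$, with components of degrees $(2r-1,r,r)$, for which
\[
\epsilon=d\widetilde\delta+\widetilde\delta^{\,2}+\omega_\bp
\]
vanishes. Start with any lift of the right degrees whose entries have
$h=0$; then $\rho(\epsilon)=0$. Suppose that the entries of $\epsilon$ all
have $h\geq j$. Since
$d\epsilon=\widetilde\delta\epsilon+\epsilon\widetilde\delta$, the part of
$\epsilon$ whose entries have $h=j$ is a cycle in the kernel of $\rho$.
By Proposition~\ref{prop:Homology}, it equals $d\eta$ for a matrix $\eta$
whose entries have $h=j+1$, and which we may take to have the required
degrees. After adding $\eta$ to $\widetilde\delta$, the entries of
$\epsilon$ have $h\geq j+1$. The process stops, because $h$ is bounded on
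$\Glg$.

Thus $\partial=d+\widetilde\delta$ makes $\tZ$ a curved module. The
component of $\widetilde\delta$ with $r=0$ strictly lowers the grading $h$
on $Q$. Hence $(\tZ,\partial_0)$ has a finite filtration whose quotients
are shifts of the modules $\Glg e_q$. It follows that
$\rho\otimes\Id\colon\tZ\to Z$ is a quasi-isomorphism, and that the
complex $\mathrm{Hom}_\Glg(\tZ,Y)$, with differential $[\partial_0,\cdot]$,
computes morphisms in the derived category. By
Proposition~\ref{prop:Braid}, this complex contains a quasi-isomorphism
$f_0$ of degree zero, and its homology is supported in $h=0$.

Suppose that $r\geq1$, and that $f=f_0+\dots+f_{r-1}$ has been chosen so
that $\partial f+f\partial$ has no components with $w_O<r$. Since
$\omega_\bp$ is central, $\partial f+f\partial$ commutes with $\partial$.
Its component of degree $(2r-1,r,r)$ is therefore a cycle for
$[\partial_0,\cdot]$. As $2r-1\neq0$, it has the form $[\partial_0,f_r]$.
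Adding $f_r$ to $f$ continues the induction.
\end{proof}

\section{Comparing the knot invariants}\label{sec:Compare}

Theorem~\ref{thm:Main} follows from a statement on the chain level.

\begin{thm}\label{thm:Chain}
For the plat $\Diag$ of Section~\ref{subsec:Plat}, there is a bigraded
homotopy equivalence $\CFK(K)/UV\simeq\Cwz(\Diag)$ over $\Ring$.
\end{thm}

The complexes at our disposal are defined over $S$, with $UV$ only
null-homotopic. Passing to $\Ring$ needs some care, because a free complex
over $\Ring$ can be acyclic without being contractible (for example,
$\partial x=Uy$, $\partial y=Vx$). We deal with this first.

\subsection{Null-homotopies of $UV$}
Let $\Lambda=S[\xi]/\xi^2$, with $d\xi=UV$. A \emph{$\Lambda$-complex} is
a bigraded differential module over $\Lambda$. Any complex over $\Ring$ is
a $\Lambda$-complex with $\xi=0$. Given a $\Lambda$-complex $N$, let
\[
\Psi(N)=\bigoplus_{j\geq0}Nz_j,\qquad
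D(xz_j)=(\partial x)z_j+V_jxz_{j+1}+(\xi x)z_{j+2},
\]
where $V_j=V$ for even $j$ and $V_j=U$ for odd $j$. Then $D^2=0$, and $D$
drops $\Delta$ by one if we set $\Delta(z_j)=0$.

\begin{defn}
A map $f$ of $\Lambda$-complexes is an \emph{equivalence} if both $f$ and
$\Psi(f)$ are quasi-isomorphisms.
\end{defn}

Equivalences have the two-out-of-three property, and they are preserved by
$\Lambda$-linear homotopies.

\begin{lemma}\label{lem:Filter}
Let $f\colon N\to N'$ be a map of $\Lambda$-complexes. Suppose that both
carry a further bounded grading $\phi$, preserved by $U$ and $V$, for
which the components of $\partial$ have degree at least $-1$, and those of
$\xi$ and $f$ have degree at least $0$. If the degree zero part of $f$ is
a quasi-isomorphism with respect to the degree $-1$ parts of the
differentials, then $f$ is an equivalence.
\end{lemma}

\begin{proof}
Filter by $\phi-\Delta$; this filtration is finite in each
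$\Delta$-grading. For both $N$ and $\Psi(N)$, the associated graded
differential is the degree $-1$ part of $\partial$.
\end{proof}

\begin{lemma}\label{lem:Free}
An equivalence between finitely generated free complexes over $\Ring$ is a
homotopy equivalence over $\Ring$.
\end{lemma}

\begin{proof}
If $N$ is free over $\Ring$, the sequence
\[
0\to N/V\xrightarrow{U}Nz_0\xrightarrow{V}Nz_1\xrightarrow{U}Nz_2\to\cdots
\]
is exact. Its total complex is acyclic, since the rightmost term of any
cycle can be removed by adding a boundary. Thus $N/V\to\Psi(N)$ is a
natural quasi-isomorphism. The cone of an equivalence is therefore acyclic
modulo $V$, and hence modulo $(U,V)$. Cancelling the components of its
differential with coefficient $1$ shows that it is contractible.
\end{proof}

An $S$-linear chain map $g$ from a complex $F$ over $S$ to a
$\Lambda$-complex $N$ extends to a map of $\Lambda$-complexes
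$g^\Lambda\colon\Lambda\otimes_SF\to N$. Homotopies extend in the same
way. By Equation~\eqref{eq:XiT}, $\bGC$ is a $\Lambda$-complex.

\begin{lemma}\label{lem:Corner}
There is an $S$-linear chain map $\iota\colon\CFK(K)\to\bGC$ for which
$\iota^\Lambda$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\iota$ be the map from Proposition~\ref{prop:MOS}, followed by
setting $T=0$. Let $\Lambda_T=S[T,\xi]/\xi^2$, with $d\xi=UV+T$. This acts
on $\bGC_T$, and the inclusion $S\to\Lambda_T$ is a homotopy equivalence
over $S$. So the map from Proposition~\ref{prop:MOS} extends to a
quasi-isomorphism $\Lambda_T\otimes_S\CFK(K)\to\bGC_T$. Its cone $N_T$ is
acyclic and free over $S[T]$. Hence $N=N_T/T$, which is the cone of
$\iota^\Lambda$, is acyclic.

Consider the injective chain map $\Sigma(xz_j)=xz_{j+2}$ on $\Psi(N)$. Its
cokernel is the cone of $V$ on $N$, which is acyclic, so $\Sigma$ is an
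isomorphism on homology. On the other hand, the formula for $D$ defines an
operator on $\Psi(N_T)$ with square $T\Sigma$. Using a basis for $N_T$,
expand this operator as $D_0+TD_1+\cdots$. Then $D_0D_1+D_1D_0=\Sigma$, so
$\Sigma$ is null-homotopic on $\Psi(N)$. Thus $\Psi(N)$ is acyclic.
\end{proof}

\subsection{Putting the steps together}

\begin{proof}[Proof of Theorem~\ref{thm:Chain}]
Until the last step we treat $A$ as a relative grading. For a curved
module $N$, graded by Equation~\eqref{eq:DeltaZ}, let
\[
N^\flat=e_\bq N\otimes_P\Kos,\qquad\text{with differential }\
\partial+b_\bq+\partial_\Kos,
\]
and let $\xi$ act as $\xi_\bq$. By Equation~\eqref{eq:MC} and
Proposition~\ref{prop:Plat}, this is a $\Lambda$-complex. A
quasi-isomorphism of curved modules is $\Glg$-linear, so it commutes with
$b_\bq$ and $\xi_\bq$. By Lemma~\ref{lem:Filter} with $\phi=h$, it induces
an equivalence.

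The elements $b_\bq$ and $\xi_\bq$ have $h>0$, so they act trivially on
$Z$. Thus $Z^\flat=eZ\otimes\Kos$, which is homotopy equivalent over
$\Ring$ to $\Cwz(\Diag)$ by Proposition~\ref{prop:Plat}.

By Equation~\eqref{eq:Torus}, $Y^\flat=\GC\otimes\Kos$. Let $\phi$ count
the factors $\{x_i,o_i\}$ in which a generator of $\Kos$ has the first
basis element. The part of the differential that lowers $\phi$ is the
Koszul differential of the sequence $x_1,\dots,x_{n-1}$. This sequence is
regular, and dividing by it sets all the $X$-variables equal to $V$.
Projecting to $\phi=0$ and dividing by the $x_i$ gives a map
$Y^\flat\to\bGC$, which is an equivalence by Lemma~\ref{lem:Filter}. It
preserves $\Delta$, by Equations~\eqref{eq:GridGradings}
and~\eqref{eq:DeltaZ}, since the generators of $\Kos$ have
$\Delta=(n-1)/2$.

Together with Proposition~\ref{prop:Curved}, these maps give equivalences
\[
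\Cwz(\Diag)\xleftarrow{\ \Phi_1\ }\tZ^\flat\xrightarrow{\ \Phi_2\ }\bGC .
\]
The cone of $\Phi_2$ is acyclic and free over $S$. Its module of cycles is
its own second syzygy, and hence projective, so the cone is contractible
over $S$. We can therefore choose an $S$-linear chain map
$g\colon\CFK(K)\to\tZ^\flat$ with $\Phi_2g$ homotopic to the map $\iota$ of
Lemma~\ref{lem:Corner}. Then $g^\Lambda$ is an equivalence, and hence so is
$\Phi_1g^\Lambda$. The latter factors as
\[
\Lambda\otimes_S\CFK(K)\longrightarrow\CFK(K)/UV\longrightarrow\Cwz(\Diag).
\]
The first arrow is an equivalence by Lemma~\ref{lem:Filter}, with $\phi$
the exponent of $\xi$. So the second is an equivalence too, and by
Lemma~\ref{lem:Free} it is a homotopy equivalence over $\Ring$.

This map preserves $\Delta$ and shifts $A$ by a constant. After setting
$U=V=0$, both complexes have graded Euler characteristic equal to the
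symmetrized Alexander polynomial~\cite{Knots,Bordered2}. The constant is
therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The bordered invariants can be computed from any diagram, so we use the
plat $\Diag$. Taking homology in Theorem~\ref{thm:Chain} gives
$H_\Ring(K)\cong\mathcal J(\vec K)$. Setting $U=V=0$ first gives the
statement about $\widehat{\HFK}(K)$. Setting $V=0$ gives
$\HFK^-(K)\cong H^-(-\vec K)$, and applying this to the reversed knot
gives the remaining isomorphism.
\end{proof}

\end{document}
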